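# Kohler-Jobin inequality for Lévy operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an arbitrary Lévy process in $\mathbb R^N$, possibly transported by an incompressible flow. We prove that the principal Dirichlet eigenvalue of an open set is at least that of the ball having the same torsional rigidity for the symmetrized process. No symmetry, isotropy or scaling property is assumed. The inequality follows from a comparison between Green operators, which also gives sharp bounds for all moments of the exit time and for the explosion threshold. We also prove a Payne-Rayner type inequality.

## 1. Introduction

For $N\ge1$ consider the operator
$$
\mathcal Lu=\operatorname{div}(A\,Du)+b(x)\cdot Du+\int_{\mathbb R^N}\big(u(x+y)-u(x)-y\cdot Du(x)1_{\{|y|<1\}}\big)\,\nu(dy).\tag{1.1}
$$
Here $A$ is a constant nonnegative symmetric matrix, $\nu$ is any Lévy measure, and $b$ is a bounded Lipschitz field with $\operatorname{div}b=0$. Let $X$ be the Lévy process corresponding to $b=0$, with $X_0=0$. The process generated by $\mathcal L$ solves
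$$Y_t=x+\int_0^tb(Y_s)\,ds+X_t .$$
Constant fields $b$ give all Lévy processes.

Throughout, $\Omega$ is a nonempty open set of finite measure and $\tau$ is the exit time of $Y$ from $\Omega$. The Dirichlet semigroup and the Green operators are
$$
S_tg(x)=\mathbb E_x[g(Y_t);\,t<\tau],\qquad G_\alpha g=\int_0^\infty e^{\alpha t}S_tg\,dt\qquad(g\ge0,\ \alpha\in\mathbb R).
$$
The principal eigenvalue and the torsional rigidity are
$$
\lambda_1(\Omega)=\sup\{\alpha: G_\alpha\text{ is bounded on }L^2(\Omega)\},\qquad T(\Omega)=\int_\Omega\mathbb E_x\tau\,dx .\tag{1.2}
$$
For symmetric $\mathcal L$, $\lambda_1(\Omega)$ is the infimum of the Rayleigh quotient. In general, it is a lower bound for the real part of every Dirichlet eigenvalue of $-\mathcal L$.

For the Laplacian, Pólya and Szegő [17] conjectured that balls minimize $\lambda_1$ when $T$ is prescribed, and Kohler-Jobin [14] proved it. Her theorem is stronger than the Faber-Krahn inequality, which follows from it and the Saint-Venant inequality. It has been extended to the $p$-Laplacian [5, 8] and to the Gauss space [13, 7]. There is also a Monge-Ampère counterpart [10] and a quantitative version [1]. These results concern local operators with a variational structure. We recall that the fractional Laplacian has been treated by Brandolini, de Bonis, Ferone, Piscitelli and Volzone. We have not checked their precise statement, and we claim no novelty for that operator.

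For general Lévy processes the natural comparison operator is known. Let $j$ be the density of the absolutely continuous part of $\nu$, let $j^\sharp$ be its symmetric decreasing rearrangement, and put
$$
\mathcal L^\sharp u=(\det A)^{1/N}\Delta u+\mathrm{p.v.}\!\int_{\mathbb R^N}\big(u(x+y)-u(x)\big)j^\sharp(y)\,dy .\tag{1.3}
$$
We always assume $\mathcal L^\sharp\ne0$. We write $\lambda_1^\sharp(r)$ and $T^\sharp(r)$ for the quantities (1.2) associated with $\mathcal L^\sharp$ on the centred ball $B_r$. For Lévy processes with absolutely continuous $\nu$, Bañuelos and Méndez-Hernández [3], extending work of Watanabe [19], proved the Faber-Krahn and Saint-Venant inequalities relative to $\mathcal L^\sharp$. To our knowledge, the corresponding Kohler-Jobin inequality has remained open. We prove that, for every operator (1.1),
$$
T(\Omega)=T^\sharp(R)\quad\Longrightarrow\quad\lambda_1(\Omega)\ge\lambda_1^\sharp(R).\tag{1.4}
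$$
This covers relativistic and mixed local-nonlocal operators, nonsymmetric stable processes, convolution operators and advection-diffusion operators.

More generally, $T$ may be replaced by the generalized torsional rigidity
$$
Q(\alpha,\Omega)=\int_\Omega G_\alpha1\,dx\in(0,+\infty],\tag{1.5}
$$
which goes back to Bandle [2] for the Laplacian. For local operators, Chiacchio, Ferone, Mercaldo and Wang [7, 8] proved a mass comparison with the model set having the same $Q(\alpha,\cdot)$, and the monotonicity of that set in $\alpha$. Theorem 4.2 and Proposition 5.2 are the counterparts of those results. Mass comparison for the fractional Laplacian at fixed volume was studied in [11].

In our setting there is no variational principle, and the rearranged functions satisfy no ordinary differential inequality. We instead project the difference of two rearranged solutions orthogonally onto the cone of symmetric decreasing functions. If this projection were nonzero, it would be a test function contradicting the value of $\lambda_1^\sharp$ on a smaller ball. The argument compares the whole Green operators, and (1.4) then follows from a Neumann series.

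Equality in (1.4) always forces $|\Omega|=|B_R|$. We show that $\Omega$ is then a ball when $\mathcal L$ is isotropic with strictly decreasing jump density. We do not classify the equality cases for the remaining operators.

Section 2 contains the tools from symmetrization, and Section 3 the elementary properties of $Q$. The comparison results are proved in Section 4 and the main result in Section 5. Section 6 lists some explicit cases, and Section 7 contains the proofs of the auxiliary statements.

## 2. Preliminary results

### 2.1. Symmetrization and mass concentration

Functions on $\Omega$ are extended by zero, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\mathbb R^N)$. We denote by $E^\sharp$ the centred ball with the same measure as $E$, and by $f^\sharp$ the symmetric decreasing rearrangement of $f\ge0$. Let $\mathcal C\subset L^2(\mathbb R^N)$ be the closed convex cone of nonnegative, radial, nonincreasing functions.

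For $f\ge0$ and $g\in\mathcal C$, we write $f\prec g$ if
$$
\int_{B_r}f^\sharp\le\int_{B_r}g\qquad\text{for all }r>0 .
$$
Equivalently, $\int_Ef\le\int_{E^\sharp}g$ for every set $E$ of finite measure. The relation is therefore preserved by sums and integrals. If $f\prec g$, then
$$
\langle h,f\rangle\le\langle h^\sharp,f^\sharp\rangle\le\langle h^\sharp,g\rangle\qquad(h\ge0),\tag{2.1}
$$
$$
\|f\|_q\le\|g\|_q\quad(1\le q\le\infty),\qquad \Phi(f)\prec\Phi(g).\tag{2.2}
$$
The last relation holds for convex nondecreasing $\Phi$ with $\Phi(0)=0$ and $\Phi(g)\in L^2$. These facts are classical [2, 15].

We use the inequality of Riesz, with the equality case due to Lieb [15, Theorems 3.7 and 3.9].

**Theorem 2.1.** *Let $f,g\in L^2$ and $k\in L^1$ be nonnegative. Then $\langle f,k*g\rangle\le\langle f^\sharp,k^\sharp*g^\sharp\rangle$. If $k$ is radial and strictly decreasing, $f,g\ne0$, and equality holds, then $f$ and $g$ are translates of $f^\sharp$ and $g^\sharp$.*

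**Definition 2.2.** Let $S$ and $K$ be bounded positivity preserving operators on $L^2(\mathbb R^N)$. We write $S\prec K$ if $K$ and $K^*$ map $\mathcal C$ into itself and
$$
\langle f,Sg\rangle\le\langle f^\sharp,Kg^\sharp\rangle\qquad\text{for all }f,g\ge0 .
$$

If $S\prec K$, then $S^*\prec K^*$ and $\|S\|\le\|K\|$. Applying (2.1) with $h=K^*1_{E^\sharp}$ gives
$$
g\prec\bar g\quad\Longrightarrow\quad Sg\prec K\bar g .\tag{2.3}
$$
Hence the relation between operators is preserved by sums and products.

### 2.2. The symmetrized process

Let $X^\sharp$ be the Lévy process generated by $\mathcal L^\sharp$, and let $P_t^\sharp$ be its semigroup on $\mathbb R^N$. Let $S_t^r$ and $G^r_\alpha$ be its Dirichlet semigroup and Green operators on $B_r$. These operators are symmetric, and $\|S_t^r\|=e^{-\lambda_1^\sharp(r)t}$.

The next two propositions are proved in Section 7. For Lévy processes with absolutely continuous $\nu$, the first is essentially contained in [3].

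**Proposition 2.3.** *The operators $S_t$ form a strongly continuous semigroup on $L^2(\Omega)$. The operators $P_t^\sharp$ and $S_t^r$ preserve $\mathcal C$. If $\Omega^\sharp=B_\rho$, then*
$$
S_t\prec P_t^\sharp\qquad\text{and}\qquad S_t\prec S_t^\rho .\tag{2.4}
$$

**Proposition 2.4.**

(a) *The function $r\mapsto\lambda_1^\sharp(r)$ is positive and strictly decreasing. For each $r$ there is a nonzero $\bar u_r\in\mathcal C$ with $S_t^r\bar u_r=e^{-\lambda_1^\sharp(r)t}\bar u_r$.*

(b) *For each starting point in $B_r$, the exit time of $X^\sharp$ from $B_{r'}$ converges almost surely, as $r'\to r$, to its exit time from $B_r$.*

(c) *Let $r_1<r$. If $h\in L^2$ vanishes outside $B_{r_1}$ and $f\in L^2$ vanishes outside $B_r$, then*
$$
\langle f,P_t^\sharp h\rangle=\langle f,S_t^rh\rangle+o(t)\qquad\text{as }t\to0^+ .\tag{2.5}
$$

## 3. A generalized torsional rigidity

Put $H(t)=\int_\Omega S_t1\,dx$. This function is continuous, $H(0)=|\Omega|$, and
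$$
Q(\alpha,\Omega)=\int_0^\infty e^{\alpha t}H(t)\,dt,\qquad Q(0,\Omega)=T(\Omega).
$$
We write $H^\sharp(t,r)$ and $Q^\sharp(\alpha,r)$ for the same quantities associated with $\mathcal L^\sharp$ and $B_r$.

**Proposition 3.1.** *Let $\Omega^\sharp=B_\rho$.*

(a) *$Q(\alpha,\Omega)\le Q^\sharp(\alpha,\rho)$ and $\lambda_1(\Omega)\ge\lambda_1^\sharp(\rho)>0$.*

(b) *For $\beta>\alpha$ and $g\ge0$,*
$$
G_\beta g=\sum_{m=0}^\infty(\beta-\alpha)^m\,G_\alpha^{m+1}g .\tag{3.1}
$$

(c) *$Q^\sharp(\alpha,r)$ is finite if and only if $\alpha<\lambda_1^\sharp(r)$.*

(d) *$Q^\sharp(\alpha,r)$ is nondecreasing and left continuous in $r$.*

(e) *There is a unique $R\in(0,\rho]$ such that $T^\sharp(R)=T(\Omega)$.*

*Proof.* Item (a) follows from the second relation in (2.4).

For (b), the semigroup law gives $G_\alpha^{m+1}g=\int_0^\infty\frac{t^m}{m!}e^{\alpha t}S_tg\,dt$. We sum these identities using Tonelli's theorem.

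For (c), the spectral theorem gives
$$
\frac{\langle1,\bar u_r\rangle^2}{\|\bar u_r\|_2^2}\,e^{-\lambda_1^\sharp(r)t}\le H^\sharp(t,r)\le|B_r|\,e^{-\lambda_1^\sharp(r)t}.
$$

Item (d) follows from Proposition 2.4(b) and monotone convergence.

For (e), Proposition 2.4(b) and dominated convergence show that $T^\sharp$ is continuous and tends to $0$ as $r\to0$. It is strictly increasing, because exit times are positive at interior points. We conclude by (a). ∎

## 4. Comparison results

The following lemma is the main step of the paper. It requires no relation between $|\Omega|$ and $|B_R|$.

**Lemma 4.1.** *Let $\alpha\le\lambda_1^\sharp(R)$, and let $V_t$ denote either $S_t$ or $S_t^*$. Let $u,g\in L^2(\Omega)$ be nonnegative. Let $\bar v,\bar g\in\mathcal C$, with $g\prec\bar g$ and $\bar v=0$ outside $B_R$. Suppose that, for every $t>0$,*
$$
u\le e^{\alpha t}V_tu+\int_0^te^{\alpha s}V_sg\,ds,\qquad
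\bar v\ge e^{\alpha t}S^R_t\bar v+\int_0^te^{\alpha s}S^R_s\bar g\,ds .\tag{4.1}
$$
*If $\int u\le\int\bar v$, then $u\prec\bar v$.*

*Proof.* We may assume $\bar v\neq0$. Fix $\varepsilon>0$ and put
$$w=u^\sharp-(1+\varepsilon)\bar v .$$
Choose $r_1<R$ such that $\int u<(1+\varepsilon)\int_{B_{r_1}}\bar v$. Then
$$
\int_{B_r}w<0\qquad\text{for all }r\ge r_1 .\tag{4.2}
$$
Let $h$ be the orthogonal projection of $w$ onto $\mathcal C$. It satisfies
$$
\langle\varphi,w\rangle\le\langle\varphi,h\rangle\quad\text{for all }\varphi\in\mathcal C,\qquad \langle h,w\rangle=\|h\|_2^2 .\tag{4.3}
$$
We shall prove that $h=0$.

*Step 1: $h$ vanishes outside $B_{r_1}$.* Write $h=\int_{(0,\infty)}1_{B_r}\,d\mu(r)$ with a nonnegative measure $\mu$, and set
$$W(r)=\int_{B_r}(w-h).$$
The first relation in (4.3) gives $W\le0$, and the second gives $\int W\,d\mu=0$. By (4.2), $W<0$ on $[r_1,\infty)$. Hence $\mu([r_1,\infty))=0$.

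*Step 2: an inequality for $w$.* Since $P_t^\sharp$ is symmetric, (2.4) gives $V_t\prec P_t^\sharp$ for both choices of $V_t$. The first inequality in (4.1) and (2.3) yield
$$
u\prec e^{\alpha t}P_t^\sharp u^\sharp+\int_0^te^{\alpha s}P_s^\sharp\bar g\,ds .
$$
Pairing with $h\in\mathcal C$, we obtain
$$
\langle h,u^\sharp\rangle\le e^{\alpha t}\langle P_t^\sharp h,u^\sharp\rangle+t\langle h,\bar g\rangle+o(t).\tag{4.4}
$$
Next we pair the second inequality in (4.1) with $h$. By Step 1 we may use (2.5) with $r=R$ and $f=\bar v$, which gives
$$
\langle h,\bar v\rangle\ge e^{\alpha t}\langle P_t^\sharp h,\bar v\rangle+t\langle h,\bar g\rangle+o(t).\tag{4.5}
$$
Subtracting $1+\varepsilon$ times (4.5) from (4.4), and using $\langle h,\bar g\rangle\ge0$, we get
$$
\langle h,w\rangle\le e^{\alpha t}\langle P_t^\sharp h,w\rangle+o(t).\tag{4.6}
$$

*Step 3: conclusion.* Fix $r_2\in(r_1,R)$. We use (4.3) with $\varphi=P_t^\sharp h\in\mathcal C$, and then (2.5) with $r=r_2$ and $f=h$. From (4.6),
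$$
\|h\|_2^2\le e^{\alpha t}\langle P_t^\sharp h,h\rangle+o(t)
=e^{\alpha t}\langle S_t^{r_2}h,h\rangle+o(t)
\le e^{(\alpha-\lambda_1^\sharp(r_2))t}\|h\|_2^2+o(t).
$$
Since $\alpha\le\lambda_1^\sharp(R)<\lambda_1^\sharp(r_2)$, this forces $h=0$.

By (4.3) we now have $\int_{B_r}w\le0$ for every $r$. Letting $\varepsilon\to0$ completes the proof. ∎

We apply the lemma twice, first to the adjoint semigroup. A single scalar inequality then controls the whole Green operator.

**Theorem 4.2.** *Let $\alpha<\lambda_1^\sharp(R)$, and suppose that $Q(\alpha,\Omega)\le Q^\sharp(\alpha,R)$. Then $G_\alpha$ is bounded on $L^2(\Omega)$ and $G_\alpha\prec G_\alpha^R$. That is,*
$$
\langle f,G_\alpha g\rangle\le\langle f^\sharp,G_\alpha^Rg^\sharp\rangle\qquad\text{for all nonnegative }f,g\in L^2(\Omega).\tag{4.7}
$$

*Proof.* For $M>0$ put
$$
v_M=\int_0^Me^{\alpha s}S_s^*1_\Omega\,ds,\qquad \bar v=G^R_\alpha1\in\mathcal C .
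$$
These functions satisfy (4.1) with $V_t=S_t^*$, $g=1_\Omega$ and $\bar g=1_{\Omega^\sharp\cup B_R}$. Moreover,
$$
\int v_M=\int_0^Me^{\alpha s}H(s)\,ds\le Q(\alpha,\Omega)\le Q^\sharp(\alpha,R)=\int\bar v .
$$
Lemma 4.1 gives $v_M\prec\bar v$.

Now take any nonnegative $g\in L^2(\Omega)$, and put $u_M=\int_0^Me^{\alpha s}S_sg\,ds$. By (2.1) and the symmetry of $G^R_\alpha$,
$$
\int u_M=\langle v_M,g\rangle\le\langle\bar v,g^\sharp\rangle=\int G_\alpha^Rg^\sharp .
$$
The functions $u_M$ and $G_\alpha^Rg^\sharp$ satisfy (4.1) with $V_t=S_t$ and $\bar g=g^\sharp$. Lemma 4.1 gives $u_M\prec G^R_\alpha g^\sharp$.

Letting $M\to\infty$, we obtain $G_\alpha g\prec G^R_\alpha g^\sharp$. The assertions follow from (2.1) and (2.2). ∎

The lemma also extends the reverse Hölder inequality of Payne and Rayner [16], in the form due to Chiti [9]. The eigenvalue below may be complex and need not be the principal one.

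**Theorem 4.3.** *Let $u\in L^2(\Omega;\mathbb C)$ satisfy $S_tu=e^{-zt}u$ for all $t>0$, where $\operatorname{Re}z\le\lambda_1^\sharp(R)$. Then*
$$
\|u\|_q\le\frac{\|\bar u_R\|_q}{\|\bar u_R\|_1}\,\|u\|_1\qquad(1\le q\le\infty).
$$

*Proof.* With $\alpha=\lambda_1^\sharp(R)$ we have $|u|\le e^{\alpha t}S_t|u|$. Apply Lemma 4.1 to $|u|$, with $g=\bar g=0$ and $\bar v=\|u\|_1\bar u_R/\|\bar u_R\|_1$. Then use (2.2). ∎

## 5. Main result

**Theorem 5.1.** *Let $\mathcal L$ be as in (1.1), with $\mathcal L^\sharp\ne0$, and let $\Omega\subset\mathbb R^N$ be a nonempty open set of finite measure. Let $\alpha\in\mathbb R$ and $R>0$ satisfy*
$$Q(\alpha,\Omega)\le Q^\sharp(\alpha,R)<\infty .$$
*Then*
$$
\lambda_1(\Omega)\ge\lambda_1^\sharp(R).\tag{5.1}
$$
*If equality holds in (5.1), then $|\Omega|=|B_R|$. If moreover $\mathcal L=\mathcal L^\sharp$ and $j$ is strictly decreasing, then $\Omega$ is a ball of radius $R$ up to a null set.*

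Taking $\alpha=0$ gives (1.4), and the required radius exists by Proposition 3.1(e). The inequality is sharp, since it is an equality for $\mathcal L=\mathcal L^\sharp$ and $\Omega=B_R$.

We first prove a monotonicity property.

**Proposition 5.2.** *If $Q(\alpha,\Omega)\le Q^\sharp(\alpha,R)<\infty$ and $\beta>\alpha$, then*
$$
Q(\beta,\Omega)\le Q^\sharp(\beta,R)-\big(Q^\sharp(\alpha,R)-Q(\alpha,\Omega)\big).\tag{5.2}
$$
*In particular, the radius*
$$R(\alpha)=\inf\{r>0:\ Q(\alpha,\Omega)\le Q^\sharp(\alpha,r)\}$$
*is a nonincreasing function of $\alpha$.*

*Proof.* By Proposition 3.1(c) we have $\alpha<\lambda_1^\sharp(R)$, so Theorem 4.2 applies. It gives $G_\alpha^m\prec(G_\alpha^R)^m$ for every $m\ge1$, and hence
$$
\langle1_\Omega,G_\alpha^m1_\Omega\rangle\le\langle1_{\Omega^\sharp},(G^R_\alpha)^m1_{\Omega^\sharp}\rangle\le\langle1_{B_R},(G_\alpha^R)^m1_{B_R}\rangle .\tag{5.3}
$$
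Integrate (3.1) with $g=1$, and use (5.3) in every term except the first. This gives (5.2).

Thus $Q(\alpha,\Omega)\le Q^\sharp(\alpha,r)$ implies $Q(\beta,\Omega)\le Q^\sharp(\beta,r)$. This implication is trivial when $Q^\sharp(\alpha,r)=\infty$. The monotonicity of $R(\alpha)$ follows. ∎

*Proof of Theorem 5.1.* Let $\beta\in[\alpha,\lambda_1^\sharp(R))$. By Proposition 5.2, $Q(\beta,\Omega)\le Q^\sharp(\beta,R)$. By Theorem 4.2, $G_\beta$ is bounded on $L^2(\Omega)$. This proves (5.1).

Assume now that $\lambda_1(\Omega)=\lambda_1^\sharp(R)$. Suppose that $Q(\beta,\Omega)<Q^\sharp(\beta,R)$ for some $\beta\in[\alpha,\lambda_1^\sharp(R))$. By Proposition 3.1(d), the same inequality holds with some $R'<R$ in place of $R$. The first part of the proof then gives
$$\lambda_1(\Omega)\ge\lambda_1^\sharp(R')>\lambda_1^\sharp(R),$$
a contradiction. Thus $Q(\cdot,\Omega)$ and $Q^\sharp(\cdot,R)$ agree on an interval. Uniqueness of Laplace transforms gives $H(t)=H^\sharp(t,R)$ for all $t\ge0$. In particular,
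$$
|\Omega|=|B_R|,\qquad T(\Omega)=T^\sharp(R).\tag{5.4}
$$

Finally, let $\mathcal L=\mathcal L^\sharp$ with $j$ strictly decreasing. Write $j=j_0+j_1$, where
$$
j_0=\frac{j^2}{1+j},\qquad j_1=\frac{j}{1+j}.
$$
Both functions are radial and strictly decreasing, and $\kappa=\int j_1$ is finite. The process is the independent sum of two processes: an isotropic process $X^0$ with jump density $j_0$, and a compound Poisson process with jump density $j_1$.

Let $\Gamma$ be the Green operator of $X^0$ in $\Omega$ with parameter $-\kappa$. Put $v=G_01$ and $v_0=\Gamma1$. Conditioning on the first jump of the compound Poisson process gives
$$v=v_0+\Gamma(j_1*v).$$
Since $\Gamma$ is symmetric,
$$
T(\Omega)=\int v_0+\langle v_0,j_1*v\rangle .
$$
The same identity holds on $B_R=\Omega^\sharp$ for the corresponding functions $\bar v_0$ and $\bar v$. Proposition 2.3, applied to $X^0$ and to $X$, gives $v_0\prec\bar v_0$ and $v\prec\bar v$. Therefore
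$$
T(\Omega)\le\int\bar v_0+\langle v_0^\sharp,j_1*v^\sharp\rangle\le\int\bar v_0+\langle\bar v_0,j_1*\bar v\rangle=T^\sharp(R).
$$
By (5.4), equality holds in the Riesz inequality used in the first step. Theorem 2.1 shows that $v$ is a translate of $v^\sharp$. Since $\Omega=\{v>0\}$, the set $\Omega$ is a ball up to a null set. ∎

We give two further consequences. Let
$$M_p(\Omega)=\int_\Omega\mathbb E_x\tau^p\,dx=p\int_0^\infty t^{p-1}H(t)\,dt,$$
and let $M_p^\sharp(R)$ be the same quantity for $\mathcal L^\sharp$ and $B_R$.

**Corollary 5.3.** *If $T(\Omega)=T^\sharp(R)$, then*
$$
M_p(\Omega)\le M_p^\sharp(R)\quad\text{for }p>1,\qquad M_p(\Omega)\ge M_p^\sharp(R)\quad\text{for }0<p<1 .
$$

*Proof.* For every $\gamma>0$,
$$
Q(-\gamma,\Omega)\ge Q^\sharp(-\gamma,R).\tag{5.5}
$$
Otherwise (5.2), with $\alpha=-\gamma$ and $\beta=0$, would give $T(\Omega)<T^\sharp(R)$. For $0<p<1$ we integrate (5.5) against $\gamma^{-p}\,d\gamma$ and obtain the claim.

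For integer $p$ we have $M_p(\Omega)=p!\,\langle1_\Omega,G_0^p1_\Omega\rangle$, so the claim follows from (5.3).

Let $p=m+\theta$, with $m\ge1$ an integer and $0<\theta<1$. By Theorem 4.2, $v=G_01\prec\bar v=G_0^R1$. The resolvent identity and (5.5) give
$$
\gamma\int G_{-\gamma}v=T(\Omega)-Q(-\gamma,\Omega)\le T^\sharp(R)-Q^\sharp(-\gamma,R)=\gamma\int G^R_{-\gamma}\bar v .
$$
Lemma 4.1, with $\alpha=-\gamma$, $g=v$ and $\bar g=\bar v$, yields $G_{-\gamma}v\prec G^R_{-\gamma}\bar v$. Applying $G_0\prec G_0^R$ another $m-1$ times, we get
$$
\int G_0^mG_{-\gamma}1\le\int(G_0^R)^mG^R_{-\gamma}1 .\tag{5.6}
$$
The left-hand side of (5.6) equals
$$
\int_0^\infty H(t)\int_0^t\frac{(t-s)^{m-1}}{(m-1)!}\,e^{-\gamma s}\,ds\,dt .
$$
Its integral against $\gamma^{-\theta}\,d\gamma$ is $c_pM_p(\Omega)$, where $c_p>0$ depends only on $p$. The same computation applies to the right-hand side. ∎

Next, let $F:[0,\infty)\to(0,\infty)$ be convex and nondecreasing. The explosion threshold $\mu^*(\Omega)$ is the supremum of those $\mu>0$ for which
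$$u=\mu\,G_0F(u)$$
has a bounded nonnegative solution. This is the integral form of the Gelfand problem $-\mathcal Lu=\mu F(u)$ with zero exterior data. For the Laplacian, the lower bound in terms of volume is classical [2], and incompressible flows are considered in [4].

**Corollary 5.4.** *If $T(\Omega)\le T^\sharp(R)$, then $\mu^*(\Omega)$ is at least the explosion threshold of $\mathcal L^\sharp$ on $B_R$.*

*Proof.* Suppose that the problem on $B_R$ has a bounded nonnegative solution $\bar u$ for a given $\mu$. Put $\Phi=F-F(0)$ and $u_0=\bar u_0=0$, and define
$$
u_{m+1}=\mu F(0)G_01+\mu G_0\Phi(u_m),\qquad
\bar u_{m+1}=\mu F(0)G^R_01+\mu G^R_0\Phi(\bar u_m).
$$
Both sequences are nondecreasing, and $\bar u_m\le\bar u$. Theorem 4.2, together with (2.2) and (2.3), gives $u_m\prec\bar u_m$ by induction. Hence $\|u_m\|_\infty\le\|\bar u\|_\infty$. The monotone limit of $u_m$ is a bounded solution in $\Omega$. ∎

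## 6. Some explicit cases

**Advection and diffusion.** For $\mathcal L=\Delta+b\cdot D$ we have $\mathcal L^\sharp=\Delta$. By scaling, (1.4) becomes
$$
\lambda_1(\Omega)\,T(\Omega)^{\frac2{N+2}}\ge j_{N/2-1,1}^2\left(\frac{|B_1|}{N(N+2)}\right)^{\frac2{N+2}},
$$
where $j_{N/2-1,1}$ is the first positive zero of the Bessel function $J_{N/2-1}$. Thus the classical constant is valid for every bounded Lipschitz incompressible flow.

**Stable processes.** Let $A=0$ and $j(y)=m(y/|y|)\,|y|^{-N-2s}$. Here $0<s<1$, and $m\ge0$ is integrable on the unit sphere, not identically zero and not necessarily even. Then $j^\sharp=\bar m\,|y|^{-N-2s}$, where
$$
\bar m=\left(\frac1{|\mathbb S^{N-1}|}\int_{\mathbb S^{N-1}}m^{\frac N{N+2s}}\right)^{\frac{N+2s}N}.
$$
Let $\lambda_s$ and $T_s$ be the principal eigenvalue and the torsional rigidity of $B_1$ for the kernel $|y|^{-N-2s}$. Then (1.4) reads
$$
\lambda_1(\Omega)\,T(\Omega)^{\frac{2s}{N+2s}}\ge\bar m^{\frac N{N+2s}}\,\lambda_s\,T_s^{\frac{2s}{N+2s}} .
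$$

**Operators without scaling.** Every subordinate Brownian motion with jumps satisfies $\mathcal L=\mathcal L^\sharp$ and has a strictly decreasing jump density. Examples include
$$\Delta-(-\Delta)^s,\qquad 1-(1-\Delta)^s,\qquad -\log(1-\Delta).$$
For these operators, balls minimize $\lambda_1$ at fixed torsional rigidity, and they are the only minimizers up to null sets.

**The logarithmic Laplacian.** On sets of diameter at most $d$, the operator of [6] differs by a constant from $-\mathcal L$ with $A=0$, $b=0$ and $j=c_N|y|^{-N}1_{\{|y|<d\}}$. Adding a constant only shifts $\alpha$ and the eigenvalues. Hence (5.1) holds for this operator on bounded open sets.

## 7. Appendix

We use some standard facts about Lévy processes [12, 18]. The function $j^\sharp$ is a Lévy density, because rearrangement decreases the integral of $j$ against the radially nondecreasing weight $\min\{1,|y|^2\}$. By [19], the law of $X_t^\sharp$ is the sum of a radial nonincreasing density $p_t$ and possibly an atom at the origin. The atom occurs only in the compound Poisson case [18, Theorem 27.4]. In particular, $P_t^\sharp$ preserves $\mathcal C$.

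We also need the following fact:

$$\text{starting in }B_r,\text{ the exit times of }X^\sharp\text{ from }B_r\text{ and from }\overline{B_r}\text{ agree almost surely.}\tag{7.1}$$

In the compound Poisson case the process almost surely never lies on $\partial B_r$. In the other cases, a process started on $\partial B_r$ lies outside $\overline{B_r}$ at each positive time with probability at least $1/2$, by symmetry. It therefore leaves $\overline{B_r}$ immediately, by Blumenthal's zero-one law. The strong Markov property gives (7.1).

*Proof of Proposition 2.3.* Let $P_t$ be the semigroup of $Y$ on $\mathbb R^N$. We first prove that $P_t\prec P_t^\sharp$.

Suppose that $b=0$. For a finite measure $\sigma$, put $C_\sigma g(x)=\int g(x+y)\,\sigma(dy)$. By (2.1), $C_\sigma\prec I$ for every probability measure $\sigma$. By Theorem 2.1, $C_k\prec C_{k^\sharp}$ for every integrable density $k$.

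The function $k_n=\min\{j,n\}$ is integrable. We write $X$ as the independent sum of three processes:

- its Gaussian part;
- a compound Poisson process with jump density $k_n$;
- a remaining Lévy process.

The semigroup of the second process is
$$
e^{-t\|k_n\|_1}\sum_{m\ge0}\frac{t^m}{m!}\,C_{k_n}^m .
$$
If $\det A>0$, the rearrangement of the Gaussian density is the heat kernel of $(\det A)^{1/N}\Delta$. If $\det A=0$, we compare the Gaussian factor with $I$. We also compare the third factor with $I$.

Multiplying these relations gives $P_t\prec P^\sharp_{t,n}$, where $P^\sharp_{t,n}$ is the semigroup of (1.3) with $j^\sharp$ replaced by $\min\{j^\sharp,n\}$. The corresponding Fourier multipliers converge boundedly as $n\to\infty$. Hence $P_t\prec P_t^\sharp$.

For general $b$, let $U_s$ be composition with the flow of $b$ at time $s$, and let $P_s^X$ be the semigroup of $X$. The flow preserves Lebesgue measure, so $U_s\prec I$. Therefore
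$$
(U_{t/m}P^X_{t/m})^m\prec P_t^\sharp .\tag{7.2}
$$
The left-hand side is the transition operator at time $t$ of the solution of
$$
Z_s=x+\int_0^sb(Z_r)\,dr+X_{[s]},\qquad [s]=\frac tm\left\lfloor\frac{ms}t\right\rfloor .
$$
Gronwall's lemma gives
$$|Z_t-Y_t|\le C\int_0^t|X_s-X_{[s]}|\,ds .$$
The right-hand side tends to $0$ almost surely as $m\to\infty$, since the paths of $X$ are càdlàg. By (7.2) and Fatou's lemma,
$$\langle f,P_tg\rangle\le\langle f^\sharp,P_t^\sharp g^\sharp\rangle$$
for nonnegative $f,g\in C_c(\mathbb R^N)$. In particular $\int P_tg\le\int g$, so $P_t$ is a contraction on $L^1$, $L^\infty$ and $L^2$. The inequality extends to $L^2$ by density.

Since $0\le S_t\le P_t$, the first relation in (2.4) follows. Right continuity of the paths gives $S_tg\to g$ as $t\to0$ for $g\in C_c(\Omega)$. Together with contractivity, this gives strong continuity.

Finally, (7.1) and right continuity of the paths show that
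$$
S_t^r=\lim_{m\to\infty}\big(1_{B_r}P^\sharp_{t/2^m}\big)^{2^m}1_{B_r}
$$
strongly. Thus $S_t^r$ preserves $\mathcal C$. The Hardy-Littlewood inequality gives $1_\Omega\prec1_{B_\rho}$ as multiplication operators, so
$$
S_t\le\big(1_\Omega P_{t/2^m}\big)^{2^m}1_\Omega\prec\big(1_{B_\rho}P^\sharp_{t/2^m}\big)^{2^m}1_{B_\rho}.
$$
Letting $m\to\infty$ gives the second relation in (2.4). ∎

*Proof of Proposition 2.4.*

(a) The semigroup $S_t^r$ is associated with the closure on $C_c^\infty(B_r)$ of the form
$$
\mathcal E(u,u)=(2\pi)^{-N}\int\psi\,|\hat u|^2,\qquad
\psi(\xi)=(\det A)^{1/N}|\xi|^2+\int(1-\cos\xi\cdot y)\,j^\sharp(y)\,dy .
$$
We first show that the infimum of the Rayleigh quotient is attained.

If $\det A>0$ or $\int j=\infty$, then $\psi(\xi)\to\infty$ as $|\xi|\to\infty$. In the second case this follows from the Riemann-Lebesgue lemma applied to $\min\{j^\sharp,n\}$. The form domain then embeds compactly in $L^2(B_r)$.

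Otherwise $\mathcal E(u,u)=\|j\|_1\|u\|_2^2-\langle u,j^\sharp*u\rangle$. The convolution is compact on $L^2(B_r)$ and has a positive eigenvalue.

In both cases there is a minimizer $u$. Since $\psi>0$ almost everywhere, $\lambda_1^\sharp(r)>0$. The relation $S_t^r\prec S_t^r$, a case of (2.4), shows that $\bar u_r=|u|^\sharp$ is also a minimizer.

It remains to prove strict monotonicity. If $j=0$, it follows from scaling. If $j\ne0$, suppose that $\lambda_1^\sharp(r')=\lambda_1^\sharp(r)$ with $r'<r$. Then $\bar u_{r'}$ is a minimizer in $B_r$ as well. Consequently
$$
\langle j^\sharp*\bar u_{r'},\varphi\rangle=-\mathcal E(\bar u_{r'},\varphi)=0
$$
for every $\varphi\in C_c^\infty(B_r)$ supported away from the support of $\bar u_{r'}$. This is impossible: $j^\sharp$ is positive near the origin, so $j^\sharp*\bar u_{r'}$ is positive just outside that support.

(b) As $r'\uparrow r$, the exit times increase to the exit time from $B_r$, by quasi-left continuity. As $r'\downarrow r$, they decrease to the exit time from $\overline{B_r}$, and (7.1) applies.

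(c) We may assume $f,h\ge0$. Put $d=r-r_1$. Since $p_s$ is radially nonincreasing,
$$
\sup_{|z|\ge d}p_s(z)\le\frac{\mathbb P(|X^\sharp_s|\ge d/2)}{|B_d\setminus B_{d/2}|}\le Cs .
$$
The last bound is the standard estimate for Lévy processes, which follows from $1-e^{-s\psi}\le s\psi$. Hence
$$P_s^\sharp h(y)\le Ct\,\|h\|_1\qquad\text{for }|y|\ge r,\ 0\le s\le t .$$
Let $\tau_r$ be the exit time from $B_r$. For $x\in B_r$, the strong Markov property gives
$$
0\le P_t^\sharp h(x)-S_t^rh(x)=\mathbb E_x\big[P^\sharp_{t-\tau_r}h(X^\sharp_{\tau_r});\ \tau_r\le t\big]\le Ct\,\|h\|_1\,\mathbb P_x(\tau_r\le t).
$$
Finally, $\int_{B_r}f(x)\,\mathbb P_x(\tau_r\le t)\,dx\to0$ as $t\to0^+$, by dominated convergence. This proves (2.5). ∎
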